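# Synchronization time and critical number of hidden units in neural cryptography

Claude

*Autonomous unpublished manuscript*

**Abstract.** The neural key-exchange protocol relies on tree parity machines that synchronize quickly while an eavesdropping network does not. Its scaling laws have been inferred from simulations and simplified models. Here they are proved and sharpened for the actual protocol, with large synaptic depth $L$ and $N\ge L^5$ weights in each of $K$ hidden units. Close to synchronization, one repulsive step causes $4(K-1)/\pi^2$ further ones on average, so the critical number of hidden units is $1+\pi^2/4\approx3.47$. For $K=2,3$ the networks synchronize from random initial weights after $(1+o(1))L^2[(16/\pi^2)\ln N+c_K\ln L]$ steps, and $c_K$ is determined exactly. For $K\ge4$ the time is exponential in $L^2$. For $K=3$ the success probabilities of the simple and the geometric attack are $e^{-\Theta(L^2)}$.

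## I. INTRODUCTION

Two neural networks that see the same inputs and are trained on each other's outputs can end up with identical weights. Kanter, Kinzel, and Kanter turned this effect into a key exchange [1]. The partners $A$ and $B$ each run a tree parity machine (TPM), publish only its output bits, and use the final weights as their key. An attacker $E$ may train a third TPM on the public data.

Klimov, Mityagin, and Shamir traced synchronization to the bounded range of the weights and introduced the geometric attack [2]. Equations of motion for the weight distribution at $N=\infty$ were derived and iterated numerically in Refs. [3,4]. Simulations indicate a synchronization time proportional to $L^2$ and a success probability of $E$ that falls exponentially with $L$ [5,6]. Ruttor, Reents, and Kinzel solved a model with attractive steps only, in which about $(8/\pi^2)L^2\ln N$ moves are needed for large $N$ [7].

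The most complete picture is due to Ruttor, Kinzel, and Kanter [8,9], who modeled the overlap as a one-dimensional random walk. Its numerically measured drift is positive for the partners if $K\le3$. The drift changes sign for $K\ge4$ and for the attacker, and a linearized model then suggests escape times $e^{cL^2}$. To our knowledge, none of these statements has been proved for the protocol itself, and the threshold in $K$ has not been calculated. One obstacle is that the overlap is not a Markov process.

In this paper we prove these statements without a closure approximation. We also find the exact threshold and the exact asymptotic synchronization time, including the delay caused by repulsive steps. Section II defines the protocol and calculates the effect of single steps. Section III gives their probabilities at finite $N$. Section IV separates fast from slow dynamics (Theorems 1 and 2). Section V determines the synchronization time (Theorem 3).

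## II. NEURAL SYNCHRONIZATION

Each network $X\in\{A,B,E\}$ has weights $w^X_{ij}\in\{-L,\dots,L\}$, with $i\le K$ and $j\le N$. They are initially independent and uniform. Each step uses new independent uniform inputs $x_{ij}=\pm1$, common to all networks. The outputs are

$$\sigma_i^X=\operatorname{sgn}(\mathbf w_i^X\cdot\mathbf x_i),\qquad \tau^X=\prod_i\sigma_i^X,\tag{1}$$

with $\operatorname{sgn}0=-1$. The update is

$$\mathbf w_i^X\to\mathbf w_i^X+\theta f_i^X\mathbf x_i,\qquad f_i^X=\Theta(\sigma_i^X\tau^A)\,\Theta(\tau^A\tau^B),\tag{2}$$

followed by clipping to $[-L,L]$. Here $\Theta$ is the step function. Our results hold for the random walk rule ($\theta=1$), the Hebbian rule ($\theta=\tau^A$), and the anti-Hebbian rule ($\theta=-\tau^A$).

In the *simple attack* $E$ applies Eq. (2) directly. In the *geometric attack*, if $\tau^E\ne\tau^A$, she first flips the hidden unit with the smallest $|\mathbf w_i^E\cdot\mathbf x_i|$, breaking ties by index. We write $t_{\rm sync}$ and $t_E$ for the first times at which $B$ and $E$, respectively, have the same weights as $A$.

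A step is *accepted* if $\tau^A=\tau^B$. The time $t$ counts all steps, and $n$ counts accepted ones. The bits $f_i^X$ form the *type* of a step in unit $i$. The step is *repulsive* for two networks if their bits differ.

Throughout, $K\ge2$ is fixed, $L\to\infty$, and estimates are uniform in $N\ge L^5$. Positive constants $c,C$ are independent of $L$ and $N$. They may depend on auxiliary parameters, but not on those displayed in the same term. Times are rounded to integers.

*Reflected walks:* Let $g_\pm(a)$ be the clipped value of $a\pm1$. Any composition of these moves has the form $F(a)=\min\{\max\{a+a_0,a_1\},a_2\}$.

Call the link between two neighboring values a *bond*, and label it by its half-integer midpoint $r$. A bond performs a simple random walk until it reaches $\pm\ell$, where $\ell=L+\frac12$. Its two ends then merge. Thus $|F(a)-F(b)|$ counts the surviving bonds between $a$ and $b$. This is the ruin problem used in Ref. [7]. Its leading eigenfunction gives

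$$\Pr(r\text{ survives }m\text{ moves})\ge\cos\frac{\pi r}{2\ell}\,\cos^m\frac{\pi}{2\ell}.\tag{3}$$

A *lazy* step is a move made with probability $1/2$. Let $S_m(r)$ be the probability of surviving $m$ lazy steps, with $S_m(\pm\ell)=0$. Let $S_m(r,r')$ be the probability that two bonds both survive the same steps. With $\lambda_0=\pi^2/16$,

$$S_m(r)\le Ce^{-\lambda_0m/\ell^2},\qquad S_m(r)-S_{m+1}(r)\le\frac{C}{m+1},\tag{4}$$

$$0\le S_m(r)-S_m(r,r')\le\frac{C|r-r'|}{\sqrt{m+1}}.\tag{5}$$

Equation (4) follows from the eigenfunction expansion and the first-passage formula [10]. For Eq. (5), note that if only $r$ survives, the maximum or minimum of the free walk lies in a given interval of length $|r-r'|$. By the reflection principle, each value has probability at most $C/\sqrt{m+1}$.

If any bond survives, the free walk stays in one of $O(1/\delta)$ fixed intervals of length $2\ell(1+\delta/4)$. Applying Eq. (4) to these intervals gives, for fixed $\delta\in(0,1)$,

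$$\Pr(F\text{ is not constant after }m\text{ lazy steps})\le C_\delta\,e^{-(1-\delta)\lambda_0m/L^2}.\tag{6}$$

The same bound holds a fortiori after $m$ moves.

*Test weights:* Attach to each unit three auxiliary weights $a^A,a^B,a^E$, initially independent and uniform. They follow the types that actually occur, but their common direction in each step is a fresh fair sign. Let $\mu_n$ be their law given the types. It corresponds to the weight distribution of Refs. [3,4].

Each marginal stays uniform, with variance $Q=L(L+1)/3$. For any pair of networks define the distance

$$D(n)=\mu_n[\varphi],\qquad \varphi(a,b)=\frac{(a-b)^2}{2Q}.\tag{7}$$

Then $1-D$ is the overlap of the test weights. We add indices, as in $D_i^{AB}$, when needed. Only repulsive steps can increase $D$. Test weights are increasing functions of independent initial values and signs, so they are nonnegatively correlated by Harris's inequality [11]. Hence $0\le D\le1$.

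Given the signs, the three test weights are independent. Each has conditional variance at least $cL^2$ if its free walk has stayed in $[-L/2,L/2]$. For $n\le TL^2$ the probability of this is bounded below, by Eq. (3) for the smaller interval. So there is $c_T>0$ such that

$$\text{all eigenvalues of the overlap matrix are at least }c_T\quad(n\le TL^2).\tag{8}$$

In particular, $D(n)\ge c_T$ at these times.

*Effect of a step:* Let $\psi$ be any mixture of functions $[F(a)-G(b)]^2/2Q$, where $F,G$ are compositions of moves. For every type,

$$|\mu_{n+1}[\psi]-\mu_n[\psi]|\le C/L^2.\tag{9}$$

Indeed, the means of $F^2$ and $G^2$ do not change. The increments of $F$ and $G$ are at most one. Their averages over the sign vanish except at four values of the argument or fewer, each of probability $1/(2L+1)$. Therefore the mean of $FG$ changes by $O(1)$.

Let $\mathcal P_p$ be the transition operator that uses the types $10$ and $01$ with probability $p/2$ each, and $00$ and $11$ with probability $(1-p)/2$ each. Expanding the square gives

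$$(\mathcal P_p-\mathcal P_q)\psi=(p-q)\kappa_\psi,\qquad
\kappa_\psi=\frac1{4Q}\sum_\pm\big\langle[F(g_\pm a)-F(a)][G(g_\pm b)-G(b)]\big\rangle,\tag{10}$$

where the brackets average over the mixture. Monotonicity of $F$ and $G$ implies $0\le\kappa_\psi\le1/2Q$. Thus raising $p$ at one time can only raise later distances.

For $\psi=\mathcal P_0^m\varphi$, the bracket in Eq. (10) is $S_m(a\pm\frac12,b\pm\frac12)$. Equation (5) then yields

$$k_m-\frac{C\sqrt{D(n)}}{L\sqrt{m+1}}\le\mu_n[\kappa_\psi]\le k_m,\qquad
k_m=\frac{\sum_rS_m(r)}{2Q(2L+1)}.\tag{11}$$

So $k_m$ is the distance left by a single repulsive step $m$ steps later, close to synchronization.

The sum $\sum_m\omega^mS_m(r)$ solves a linear difference equation with zero boundary values. For $\omega=\cos^{-2}(z/2\ell)$ and $0<z<\pi/2$, substitution verifies the solution $[\cos(zr/\ell)/\cos z-1]/(\omega-1)$. For $\omega=1$ the solution is $2(\ell^2-r^2)$. Summing over $r$ gives

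$$\sum_{m\ge0}k_m=2,\qquad \sum_{m\ge0}k_m\,e^{z^2m/4L^2}\to\frac{6(\tan z-z)}{z^3}.\tag{12}$$

By Eq. (4), the terms with $m\ge TL^2$ contribute arbitrarily little for large $T$.

## III. TRANSITION PROBABILITIES

We first relate the real weights to the test weights. Put $\eta=N^{-1/4}\ln N$ and $t_{\max}=\exp(N^{0.42})$. Let $\chi$ be any of the functions $(a^X/L)^2$ and $[(a^X-a^Y)/2L]^2$, or the indicator of $\{a^A\ne a^B,\ |a^A|\le L/2\}$. We claim that with probability at least $1-1/t_{\max}$,

$$\Big|\Big(\frac1N\sum_j\chi(w^A_{ij},w^B_{ij},w^E_{ij})\Big)^{1/2}-\mu[\chi]^{1/2}\Big|\le CN^{-1/4}\tag{13}$$

in all units and at all times $t\le t_{\max}$. The proof is inductive, so we first draw the consequences of Eq. (13) at a single time.

*Generalization error:* Equation (13) gives $|\mathbf w_i^X|^2=NQ[1+O(N^{-1/4})]$. The angle $\alpha$ between corresponding weight vectors is $\arccos(1-D)+O(N^{-1/4})$. The probability that their outputs differ is

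$$\epsilon=\frac1\pi\arccos(1-D)+O(\eta).\tag{14}$$

To bound the error we use Bentkus's theorem [12]. For independent centered vectors $Y_j$ in fixed dimension with total covariance equal to the identity, it bounds the error of the Gaussian approximation on convex sets by $C\sum_j\langle|Y_j|^3\rangle$. Here $|Y_j|\le C/(\alpha\sqrt N)$ and $\sum_j|Y_j|^2=2$, which proves Eq. (14) for $\alpha\ge N^{-1/4}$.

For smaller $\alpha$, different outputs require that one normalized field be at most $\eta$ in modulus, or that the fields differ by more than $\eta$. Both events have probability $O(\eta)$, by the Berry–Esseen and Hoeffding inequalities.

*Symmetry:* Let $p_i$ be the probability of a repulsive step in unit $i$ for a given pair, conditional on the past and on acceptance. A step is accepted with probability $\frac12[1+\prod_j(1-2\epsilon_j^{AB})]\ge\frac12-O(\eta)$.

By the Berry–Esseen inequality, $|\mathbf w\cdot\mathbf x|\le4L$ has probability $O(N^{-1/2})$. Unless a field vanishes, reversing the input of a unit other than $i$ preserves acceptance and, in an accepted step, replaces every $f_i^X$ by $1-f_i^X$. Also, resampling two input bits changes an output with probability $O(N^{-1/2})$. Given the past and acceptance, we therefore have:

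- **(S1)** The type of a pair has the law used in $\mathcal P_{p_i}$, up to $O(N^{-1/2})$.
- **(S2)** For $j\ne j'$, the triple $(f_i^A,\theta x_{ij},\theta x_{ij'})$ is uniform on its eight values, up to a factor $1+O(N^{-1/2})$. Over $O(L^2\ln N)$ steps these factors multiply to $1+o(1)$.

*Concentration:* To prove Eq. (13), let $W=N^{0.45}$ and fix $i$ and $t$. Prescribe the types and signs $\theta$ of the last $W$ steps, in one of at most $16^W$ ways. Apply them with the actual inputs, starting from zero weights. If $t\le W$, use all $t$ steps and the actual initial weights.

For each prescription, the $N$ resulting triples are independent and identically distributed. The binary relative entropy of $u$ with respect to $v$ is at least $(\sqrt u-\sqrt v)^2$. By Chernoff's bound, the square root of an empirical mean thus deviates by more than $N^{-1/4}$ with probability at most $2e^{-\sqrt N}$.

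Suppose $t>W$ and each network moves at least $W/10$ times in the window. By Eq. (6), the three maps of a given coordinate are constant except with probability $1/N$. By the same Chernoff bound, at most a fraction $4N^{-1/2}$ of the coordinates is exceptional. Starting from zero then changes each term in Eq. (13) by $O(N^{-1/4})$.

As long as Eq. (13) holds, each unit moves with probability at least $1/5$ per step. By Azuma's inequality, a window with too few moves has probability at most $Ce^{-cW}$. The total failure probability is at most $Ct_{\max}(16^We^{-\sqrt N}+e^{-cW})\le1/t_{\max}$, as claimed.

If Eq. (13) ever fails, we continue with Gaussian fields of overlaps $1-D$ and independent fair directions. Then Eq. (14), (S1), and (S2) hold without exception. This convention affects no result, since $t_{\max}\gg e^{CL^2}\ln N$ for every fixed $C$.

*Partners:* A repulsive step in unit $i$ requires disagreement there and in an odd number of other units. Hence

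$$\frac{p_i}{1-p_i}=\frac{\epsilon_i}{1-\epsilon_i}\,\frac{1-\Gamma_i}{1+\Gamma_i},\qquad\Gamma_i=\prod_{j\ne i}(1-2\epsilon_j).\tag{15}$$

This is nondecreasing in each $\epsilon_j\in[0,\frac12]$. Let $\Pi_K(D)$ be the value of $p_i$ when all $\epsilon_j=\arccos(1-D)/\pi$. For $K=3$ it is the probability found in Ref. [4].

For small errors, $p_i\sim\epsilon_i\sum_{j\ne i}\epsilon_j$. Therefore

$$\Pi_K(D)\sim\frac{R_K}{2}D\quad(D\to0),\qquad R_K=\frac{4(K-1)}{\pi^2}.\tag{16}$$

More precisely, for every $\gamma>0$ there is $\delta_0>0$ such that $\max_jD_j\le\delta_0$ implies

$$\sum_ip_i\le(1+\gamma)\frac{R_K}2\sum_iD_i+C\eta^2,\qquad
p_i\ge(1-\gamma)\frac{R_K}2\min_jD_j-C\eta^2.\tag{17}$$

Since $\sum_mk_m=2$, one can read $R_K$ as the reproduction number of repulsive steps, as in a self-exciting point process [13].

*Attacker:* Let $K=3$. Up to a uniform error $o(1)$, all transition probabilities equal their values for standard Gaussian fields $h_i^X$ with overlaps $1-D_i^{XY}$. This follows from the central limit theorem and compactness, because the decision boundaries $h_i^X=0$ and $|h_i^E|=|h_j^E|$ are null sets for every overlap matrix. We need two lower bounds in this Gaussian model.

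First suppose that all units have the same overlap matrix, with $D^{AE}=D^{BE}=D$. Write

$$h^A=(1-D)h^E+\Delta u,\qquad h^B=(1-D)h^E+\Delta v,\qquad\Delta^2=2D-D^2.$$

Here $u,v$ are standard normal and independent of $h^E$, with correlation $\cos\vartheta$, $0\le\vartheta\le\pi$. As $D\to0$, the variable $\xi=(1-D)|h^E|/\Delta$ has density $(1+o(1))\Delta\sqrt{2/\pi}$ on $[0,\Delta^{-1/2}]$.

Given $\xi$, both partners differ from $E$ with probability $\Pr(u,v>\xi)$. Integration in polar coordinates gives

$$\int_0^\infty\xi\Pr(u,v>\xi)\,d\xi=\tfrac12\big\langle\min(u,v)_+^2\big\rangle=\frac{\pi-\vartheta-\sin\vartheta}{4\pi}.\tag{18}$$

The partners disagree with probability $\Pr(|u+v-2\xi|<|u-v|)$. As $u+v$ and $u-v$ are independent, this is at most its value $\vartheta/\pi$ at $\xi=0$.

For $j=2,3$, the following disjoint events are repulsive for $A$ and the geometric attacker in unit 1.

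(a) The partners agree in all units. Units 1 and $j$ have the two smallest $|h^E|$, $E$ is wrong in the larger of these two, and she is right in the third unit. If she is also wrong in the smallest, she makes no correction. Otherwise she flips it. Either way she ends up wrong in both 1 and $j$. By Eq. (18), the probability is at least
$$\frac{\Delta^2}{\pi^2}\big[(1-\vartheta/\pi)(\pi-\vartheta-\sin\vartheta)-o(1)\big].$$

(b) The partners disagree exactly in units 1 and $j$, and $E$ sides with $B$ in unit 1. By the symmetry between $A$ and $B$, the probability is $\frac12(\epsilon^{AB})^2(1-\epsilon^{AB})$. Since $D^{AB}=\Delta^2(1-\cos\vartheta)$, this equals $(\Delta^2/\pi^2)[1-\cos\vartheta+o(1)]$.

Thus $p^{AE}\ge(4D/\pi^2)[\Psi(\vartheta)-o(1)]$, uniformly in $\vartheta$, where

$$\Psi(\vartheta)=(1-\vartheta/\pi)(\pi-\vartheta-\sin\vartheta)+1-\cos\vartheta>1.24.\tag{19}$$

To check the last inequality, note that $\Psi$ is convex on $[0,\pi/2]$, with $\Psi(4/3)>1.246$ and $-0.006<\Psi'(4/3)<0$. On $[\pi/2,\pi]$ one has $\Psi'\ge\sin\vartheta-2(1-\vartheta/\pi)\ge0$. It follows that $p^{AE}\ge0.502D$ for small $D$.

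This also holds for the simple attack. If $1-\cos\vartheta\ge1.24$, the events (b) suffice. Otherwise, the event that the partners agree everywhere and $E$ differs in unit 1 has probability $(1-o(1))(\epsilon^{AE}-\epsilon^{AB}/2)\ge c\sqrt D$.

For arbitrary $D$, both attacks have $p^{AE}\ge(\epsilon^{AE})^2/16$. To see this, let $E$ differ from $A$ in units 1 and 2, with $B$ taking the more probable side in both. Let all three agree in unit 3, which has probability $1-\frac12(\epsilon^{AB}+\epsilon^{AE}+\epsilon^{BE})\ge\frac14$. Combining the bounds, for every sufficiently small $y$,

$$p^{AE}\ge0.502\,y\quad\text{if the units are identical and }D^{AE}=D^{BE}\ge y.\tag{20}$$

Second, suppose that $h^A=h^B$ and that the $D_i^{AE}\in[y,1]$ are arbitrary. Use event (a) with $\vartheta=0$, requiring that $|h_1^E|$ and $|h_j^E|$ lie below $y^{1/4}$ and the third modulus above it. The third unit contributes a factor of at least $\frac12-o(1)$ as $y\to0$. The error probability at fixed $|h^E|$ increases with $D$. Summing over $j$ gives at least $(2/\pi-o(1))y$. Hence, for small $y$,

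$$p_i^{AE}\ge0.6\,y-C\sqrt{\delta_0}\quad\text{if all }D_j^{AE}\ge y\text{ and all }D_j^{AB}\le\delta_0.\tag{21}$$

The last term accounts for rejected steps. For the simple attack Eq. (21) is immediate from $\epsilon^{AE}\ge c\sqrt y$.

## IV. DYNAMICS OF THE OVERLAP

*Constant repulsion:* By Eq. (6), $\mathcal P_p$ has a unique stationary law, which is approached from any initial state up to $Ce^{-cm/L^2}$ after $m$ steps. Let $D_\infty(p)$ be its distance. We bound this with test functions adapted to the boundary, a standard method for reflected diffusions [14].

Put $d=|a-b|/\ell$ and $\zeta=(a+b)/2\ell$, and define

$$V_2=d^2(1-\zeta^2)-\frac{d^3}3,\qquad V_3=d^3(1-\zeta^2)-\frac{d^4}2+\frac{d^5}{20}.$$

As functions of $(a/\ell,b/\ell)$, both have locally Lipschitz second derivatives. Their normal derivatives vanish on the boundary of $[-1,1]^2$, since $(\frac12\partial_\zeta+\partial_d)V=0$ at $\zeta=1-d/2$.

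The boundary lies midway between $L$ and $L+1$, so ignoring the clipping of one weight changes $V$ by $O(L^{-3})$. If both weights are clipped, $V=0$ either way. Taylor expansion therefore gives

$$2\ell^2(\mathcal P_p-1)V=\mathcal GV+O(1/L),\qquad\mathcal G=\Big(\frac12-\frac p4\Big)\partial_\zeta^2+p\,\partial_d^2,$$

uniformly, where

$$\begin{aligned}\mathcal GV_2&=p\,[2-(a^2+b^2)/\ell^2]-(1-p)d^2-2pd,\\
\mathcal GV_3&=6p(d-d^2)-6pd\zeta^2-(1-3p/2)d^3.\end{aligned}$$

Both stationary averages are $O(1/L)$. The first gives $(1-p)\langle d^2\rangle+2p\langle d\rangle=4p/3+o(1)$. For $p\le2/3$ the second gives $p\langle d\rangle\ge p\langle d^2\rangle-o(1)$. Using $D_\infty=\frac32\langle d^2\rangle+o(1)$, and $\langle d\rangle\le\langle d^2\rangle^{1/2}$ for the lower bound, we obtain

$$2p\big(1-\sqrt{3p}\big)-o(1)\le D_\infty(p)\le\frac{2p}{1+p}+o(1).\tag{22}$$

The initial law $\mu_0$ is stationary for $\mathcal P_1$. Equation (10) thus gives $\mu_0[\mathcal P_p^n\varphi]\ge\mu_0[\mathcal P_p^{m+n}\varphi]$ for all $m$, so that

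$$\mu_0[\mathcal P_p^n\varphi]\ge D_\infty(p).\tag{23}$$

*Comparison with the protocol:* Fix a pair, a unit, times $n'\le n\le n'+TL^2$, and deterministic rates $q_s$. Put $\psi_s=\mathcal P_{q_s}\cdots\mathcal P_{q_{n-1}}\varphi$ and $\psi_n=\varphi$. Sum the increments of $\mu_s[\psi_s]$, using (S1) and Eqs. (9) and (10). This gives

$$D(n)=\mu_{n'}[\psi_{n'}]+\sum_{s=n'}^{n-1}[p(s)-q_s]\,\kappa_s+Z+O(N^{-1/2}),\tag{24}$$

where $\kappa_s=\mu_s[\kappa_{\psi_{s+1}}]\in[0,1/2Q]$. The noise $Z$ is a sum of martingale differences bounded by $C/L^2$. By Azuma's inequality,

$$\Pr(|Z|>\gamma)\le2e^{-c\gamma^2L^2/T}.\tag{25}$$

Fix $q\in(0,2/3]$ and $\gamma>0$. Take $q_s=q$ and $n'=\max(0,n-M)$, where $M=TL^2$ and $T$ is large. By Eqs. (22)–(25) and a union bound, the following hold for all $n\le e^{cL^2}$ with probability at least $1-e^{-cL^2}$:

$$n\ge M,\ \ p(s)\le q+o(1)\text{ for }n-M\le s<n\ \ \Rightarrow\ \ D(n)\le\frac{2q}{1+q}+\gamma,\tag{26}$$

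$$p(s)\ge q-o(1)\text{ for all }s<n\ \ \Rightarrow\ \ D(n)\ge2q\big(1-\sqrt{3q}\big)-\gamma.\tag{27}$$

*At most three hidden units:* For $K\le3$ we claim that

$$\frac{2\Pi_K(D)}{1+\Pi_K(D)}<D\qquad(0<D\le1).\tag{28}$$

Since $\Pi_2\le\Pi_3$, it suffices to take $K=3$. Write $D=1-\cos\pi\epsilon$. The left side is then $4\epsilon^2/v$, with $v=1-2\epsilon+6\epsilon^2$. Also $D\ge\frac12\pi^2\epsilon^2(1-\beta\epsilon^2)$, with $\beta=\pi^2/12$. So we need

$$J=v(1-\beta\epsilon^2)=1-2\epsilon+(6-\beta v)\epsilon^2>8/\pi^2=0.81056\ldots$$

- For $\epsilon\le1/12$, we have $J\ge5/6$.
- For $1/12\le\epsilon\le1/4$, we have $v\le7/8$ and $6-\beta v>5.28$. Hence $J\ge1-1/5.28>0.8106$.
- For $1/4\le\epsilon\le1/2$, $J$ increases, since $(\ln J)'\ge8\epsilon/3-2.1\epsilon>0$.

This proves Eq. (28).

Given $\delta_0>0$, the gap in Eq. (28) is at least some $2\gamma>0$ on $[\delta_0,1]$. If all $D_j\le y$ throughout a window of length $M$, with $y\in[\delta_0,1]$, then Eqs. (15) and (26) give $D_i\le y-\gamma$ at its end. Start with $y=1$ and iterate finitely often. We obtain $T_0$ such that, with probability at least $1-e^{-cL^2}$,

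$$\max_iD_i^{AB}(n)\le\delta_0\qquad(T_0L^2\le n\le e^{cL^2}).\tag{29}$$

*Four or more hidden units:* Now $R_K>1$. By Eq. (16) there is a small $y$ for which $q=\Pi_K(y)$ satisfies $2q(1-\sqrt{3q})>y$. Initially all $D_i=1$. While all $D_j\ge y$, all $p_i\ge q-o(1)$. Induction with Eq. (27) keeps all $D_i^{AB}\ge y$ for $n\le e^{cL^2}$, with probability at least $1-e^{-cL^2}$.

*Attacker:* Let $K=3$. We must exclude that $E$ is carried along while the partners synchronize. Choose $y$ so small that Eqs. (20) and (21) apply and $q=0.501y$ satisfies $2q(1-\sqrt{3q})>y$. Choose $\delta_0$ so that the bound in Eq. (21) exceeds $0.55y$, and take $T_0$ from Eq. (29).

Define deterministic distances and rates for all three pairs recursively. Let

$$\bar D(n)=\mu_0[\mathcal P_{\bar p(0)}\cdots\mathcal P_{\bar p(n-1)}\varphi],$$

and let $\bar p(n)$ be the Gaussian rates at $\bar D(n)$. This solution is the same in all units and is symmetric in $A$ and $B$. Equations (10), (20), (22), and (23) give, by induction, $\bar D^{AE}(n)\ge y$ and $\bar p^{AE}(n)\ge0.502y$.

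Its overlap matrix is an average of test-weight matrices, over types drawn independently from the Gaussian laws. It therefore obeys Eq. (8), as do the actual matrices. On this compact convex set of nondegenerate matrices with nonnegative entries, the Gaussian rates are Lipschitz. Equation (24) with $n'=0$ and $q_s=\bar p(s)$ gives, for $n\le T_0L^2$,

$$\max|D(n)-\bar D(n)|\le\frac C{L^2}\sum_{s<n}\max|D(s)-\bar D(s)|+\max|Z|+o(1).$$

The maxima run over units and pairs. Gronwall's inequality and Eq. (25) imply $p_i^{AE}(n)\ge q$ for all $i$ and $n\le T_0L^2$, with probability at least $1-e^{-cL^2}$.

At later times, Eq. (27) gives $D_i^{AE}(n)\ge y$, and Eqs. (21) and (29) return $p_i^{AE}(n)\ge q$. By induction, all $D_i^{AE}\ge y$ up to $n=e^{cL^2}$.

*Synchronization by fluctuations:* It remains to show that the exponent $L^2$ is sharp. For any $K$, call a step *unanimous* if $\sigma_i^A=\sigma_i^B=\sigma_i^E$ for all $i$. Its probability is

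$$\prod_i\Big[1-\tfrac12(\epsilon_i^{AB}+\epsilon_i^{AE}+\epsilon_i^{BE})\Big]\ge\exp\Big(-C\sum\epsilon\Big),\tag{30}$$

because each factor is at least $\frac14-O(\eta)$. The sum runs over units and pairs.

Starting at any time, consider the auxiliary process in which each of the next $m=CL^2\ln N$ steps is conditioned in turn to be unanimous. The proof of (S2) applies to this conditioning too. By Eq. (6), all three networks merge with probability $1-o(1)$, and the mean distances after $s$ steps are at most $Ce^{-cs/L^2}$.

By Eq. (14), $\sum\epsilon$ accumulated over these steps has mean at most $CL^2+C\eta m=O(L^2)$. Markov's inequality and Eq. (30) show that, on an event of auxiliary probability at least $1/2$, the networks merge and the likelihood ratio of the original to the auxiliary process is at least $e^{-CL^2}$. So in the original process they merge within $m$ steps with conditional probability at least $e^{-CL^2}$.

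Repeating this trial, and using Eq. (13) to pass from $D$ to the real weights, we have proved two results.

**Theorem 1.** *Let $K\ge4$, $L$ be large, and $N\ge L^5$. With probability at least $1-e^{-cL^2}$,*
$$e^{cL^2}\le t_{\rm sync}\le e^{CL^2}\ln N.$$

**Theorem 2.** *Let $K=3$, $L$ be large, and $N\ge L^5$. For both the simple and the geometric attack, with probability at least $1-e^{-cL^2}$, the normalized overlap of $E$ and $A$ stays below $1-c$ in every unit for $e^{cL^2}$ steps, and $t_E\le e^{CL^2}\ln N$. For $CL^2\ln N\le t\le e^{cL^2}$,*
$$e^{-CL^2}\le\Pr(t_E\le t)\le e^{-cL^2}.$$

## V. SYNCHRONIZATION TIME

Let $K\in\{2,3\}$, so that $R_K<1$. All distances now refer to the partners. The function $(\tan z-z)/z^3$ increases from $1/3$ to infinity on $(0,\pi/2)$. Hence

$$3R_K(\tan z-z)=z^3\tag{31}$$

has a unique root $z_K$ there. Put $\lambda=z_K^2/4<\lambda_0$. By Eq. (12), $(R_K/2)\sum_mk_me^{\lambda m/L^2}\to1$.

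We will show that repulsive steps cease near $n_*=(2/\lambda)L^2\ln L$. Fix a small $\delta>0$ and put $n_\pm=(1\pm\delta)n_*$. Choose $\lambda_1<\lambda<\lambda_2<\lambda_0$ with

$$(1+\delta)\lambda_1>\lambda,\qquad(1-\delta)(2\lambda_2-\lambda_1)<\lambda.\tag{32}$$

Then choose $\gamma$ small, $T$ large, and $\delta_0\le\delta$ small, in this order. Put $M=TL^2$ and $n_0=T_0L^2$, with $T_0$ from Eq. (29).

We use Eq. (24) with $q_s=0$ and $n'=n-M$. Counting surviving bonds shows that its first term lies between $0$ and $Ce^{-\lambda_0T}D(n-M)$.

*Repulsive steps end before $n_+$:* Let $\nu$ be the first time $n\ge n_0$ with $\max_iD_i(n)>\delta_0$. By Eq. (29), $\nu>n_+$ with probability $1-o(1)$.

Let $U(n)$ be the expectation of $\sum_iD_i(n)\mathbf 1_{n<\nu}$. The quantities $\mu_s[\psi_s]$ are nonnegative, so discarding paths at time $\nu$ only lowers their means. For $n\ge n_0+M$, Eqs. (11), (17), and (24) give

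$$U(n)\le Ce^{-\lambda_0T}U(n-M)+(1+\gamma)\frac{R_K}2\sum_{m<M}k_mU(n-1-m)+C\eta^2.$$

Since $\lambda_1<\lambda$, our choice of parameters ensures

$$Ce^{-(\lambda_0-\lambda_1)T}+(1+\gamma)\frac{R_K}2\sum_{m<M}k_me^{\lambda_1(m+1)/L^2}\le1-c.$$

Induction yields

$$U(n)\le Ce^{-\lambda_1n/L^2}+C\eta^2.\tag{33}$$

Take any horizon $n_{\max}=O(L^2\ln N)$. The mean number of repulsive steps between $n_+$ and $\min(\nu,n_{\max})$ is at most

$$CL^{2-2(1+\delta)\lambda_1/\lambda}+C\eta^2n_{\max}\to0.$$

The time $\nu$ cannot be reached in this interval without a repulsive step. So with probability $1-o(1)$ we have $\nu>n_{\max}$, and no repulsive step occurs between $n_+$ and $n_{\max}$.

*Repulsive steps last until $n_-$:* Here the noise must be controlled at very small distances. Divide $[n_0,n_-]$ into $O(\ln L)$ blocks of length $L^2$. Within a block, $D_i$ exceeds its initial value by at most $C/L^2$ times the number of repulsive steps. Equations (17) and (33), $\eta^2=o(L^{-2})$, and Markov's inequality give, with probability $1-o(1)$,

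$$D_i(n),\ p_i(n)\le y_+(n)=e^{-\lambda_1n/L^2}\ln^2L\qquad(n_0\le n\le n_-).\tag{34}$$

Consider step $s=n-1-m$ in Eq. (24). Repulsive types contribute at most $Cp(s)/L^4$ to its conditional variance. Type $00$ leaves $\mu_s$ unchanged. Type $11$ lowers $\mu_s[\mathcal P_0^m\varphi]$ by

$$2\mu_s[(\mathcal P_0^m-\mathcal P_0^{m+1})\varphi]\le C\min\Big\{\frac1{L^2},\frac{D(s)}{m+1}\Big\}.$$

This follows from Eq. (9) and from Eq. (4) applied to each bond between $a$ and $b$. On the event (34), the conditional variances therefore sum to at most $v=Cy_+(n)L^{-2}\ln L$.

Freedman's inequality [15] states that for martingale differences bounded by $b$, the event that $|Z|\ge x$ and the conditional variances sum to at most $v$ has probability at most $2\exp[-x^2/(2v+2bx)]$. Put

$$y_-(n)=c_{T_0+T}\,e^{-\lambda_2n/L^2},$$

with the constant from Eq. (8), and take $x=\gamma y_-(n)$. By Eq. (32), the exponent has modulus at least $cL^2y_-^2/(y_+\ln L)\ge L^c$. So with probability $1-o(1)$, $|Z|\le\gamma y_-(n)$ in all units for $n_0+M\le n\le n_-$.

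We now show that all $D_i(n)\ge y_-(n)$ for $n\le n_-$. Equation (8) gives this up to $n_0+M$. If it holds before time $n$, Eqs. (11), (17), and (24) imply

$$\frac{D_i(n)}{y_-(n)}\ge(1-2\gamma)\frac{R_K}2\Big[\sum_{m<M}k_me^{\lambda_2m/L^2}-C\sqrt{\delta_0T}\,e^{\lambda_2T}\Big]-\gamma-o(1).$$

Since $\lambda_2>\lambda$, the right side exceeds one for our choice of parameters. This closes the induction.

During the last $L^2$ steps before $n_-$ we thus have $p_1\ge cy_-(n_-)\gg L^{-2}$. With probability $1-o(1)$, one of them is repulsive in unit 1.

*Merging of the weights:* After $n_+$ the partners make identical moves. A pair of weights has merged once its map since $n_+$ is constant. By (S2), Eq. (6), and a union bound, all $KN$ pairs merge within $(1+\delta)L^2\ln N/\lambda_0$ further accepted steps, with probability $1-o(1)$.

For the converse, consider the last repulsive step in unit 1 before $n_+$. The test weight that moves takes two different values, one for each sign. Immediately afterwards, $a^A\ne a^B$ and $|a^A|\le L/4$ thus hold with probability at least $c$.

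At most $2\delta n_*+L^2$ steps remain until $n_+$. By Eq. (3) for a smaller interval, $a^A$ stays in $[-L/2,L/2]$ with probability at least $L^{-C\delta}$, and then the pair cannot merge. By Eq. (13), at time $n_+$ at least $N^{1-C\delta}$ indices have $w^A_{1j}\ne w^B_{1j}$ and $|w^A_{1j}|\le L/2$.

For each of these indices take the bond adjacent to $w^A_{1j}$ on the side of $w^B_{1j}$. Put $m=(1-C'\delta)L^2\ln N/2\lambda_0$, with $C'>C$. By (S2), the next $m$ moves of unit 1 take $(2+o(1))m$ accepted steps with probability $1-o(1)$. Let $Y$ count the chosen bonds that survive these moves, and set $Y=0$ if the moves take more than $3m$ accepted steps.

Condition on the past at $n_+$. Equation (3) and (S2) give $\langle Y\rangle\ge N^{(C'-C)\delta-o(1)}\to\infty$. Different bonds are independent when the directions are exactly uniform, so (S2) also gives $\langle Y^2\rangle\le\langle Y\rangle+(1+o(1))\langle Y\rangle^2$. Hence $Y>0$ with probability $1-o(1)$, and the networks are not yet synchronized.

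Finally, the acceptance probability is at least $1/3$ before $n_0$ and at least $1-C\sqrt{\delta_0}$ between $n_0$ and $n_{\max}$. Rejected steps therefore add $O(L^2)$ and a relative error $O(\sqrt\delta)$. Letting $\delta\to0$ gives the time $n_*+L^2\ln N/\lambda_0$.

**Theorem 3.** *Let $K\in\{2,3\}$, and let $z_K$ solve Eq. (31). As $L\to\infty$ with $N\ge L^5$,*

$$t_{\rm sync}=(1+o(1))\,L^2\Big[\frac{16}{\pi^2}\ln N+c_K\ln L\Big],\qquad c_K=\frac8{z_K^2},\tag{35}$$

*in probability. The coefficients are $c_2\approx5.4$ and $c_3\approx16.9$.*

The first term is the leading term of Ref. [7], doubled because a unit moves in half of the steps. The second is the time that repulsive steps need to die out. It contributes at leading order whenever $N$ is polynomial in $L$. For $K=3$ and $N=L^5$ it is about twice as large as the first.

## VI. CONCLUSIONS

Neural synchronization is governed by a feedback loop. Distance produces repulsive steps at the rate (16), and each repulsive step produces distance according to the kernel (11). The gain of this loop is $4(K-1)/\pi^2$, which is $0.81$ for three hidden units and $1.22$ for four. This explains the transition observed in Ref. [8]. Together with the global inequality (28), it proves that the protocol works for $K=2,3$ and gives its running time (35). For $K\ge4$, and for the simple and geometric attacks at $K=3$, the exponent $L^2$ suggested in Ref. [8] is established from both sides.

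The results are asymptotic and assume $N\ge L^5$, an exponent we have not optimized. They do not cover large $L$ at fixed $N$, and the constants in the exponential bounds remain undetermined. Theorem 2 concerns two specific attacks and is not a proof that the protocol is secure against other efficient algorithms.
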